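\documentclass[10pt,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{Exact limits on matching and identifying type II images of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A type II image of a strongly lensed gravitational wave (GW) is the unlensed signal with every frequency shifted in phase by $\pi/2$. How well unlensed waveforms reproduce such an image, whether searches lose it, and when it can be recognized have been studied mainly through numerical examples. We treat these questions analytically. For any source and detector network we find the best match over the orientation angle in closed form, and we classify the exact degeneracies with shifts of the source phases. For circular binaries radiating in the $\ell=m\le4$ modes, a detector-independent shift loses at most $2.5\%$ of the rms signal-to-noise ratio (SNR) at inclinations up to $\pi/3$, $10\%$ up to $0.4\pi$, and $13.4\%$ at any inclination, for every mass ratio. The last bound survives arbitrary precession. At quadrupole order we obtain a bound for every eccentricity $e<1$. Searches that maximize over an overall phase lose nothing to the lensing phase in stationary Gaussian noise, even with signal-consistency tests. Finally, we prove that the SNR in the weaker helicity limits every test of the image type. For non-precessing binaries with $\ell=m$ modes and the inclination distribution of detected events, any test in any network misclassifies at least $19\%$ of events at SNR $100$. For post-Newtonian inspirals the optimal error falls exactly as ${\rm SNR}^{-1/2}$, or ${\rm SNR}^{-2/3}$ when the $m=1$ harmonic is included.
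\end{abstract}

\maketitle

\section{Introduction}

Galaxies and clusters can split a gravitational wave (GW) into several images. An image formed at a saddle point of the time delay, called type II, is the Hilbert transform of the emitted signal \cite{Dai}. This change could affect the detection of the signal, and it could reveal lensing from one image alone. Searches for individual type II images are now part of the analysis of GW catalogs \cite{GWTC}.

Dai and Venumadhav \cite{Dai} noticed that the dominant mode of a type II image is reproduced by rotating the binary by $\pi/4$ about its axis. Ezquiaga, Holz, Hu, Lagos and Wald \cite{EHHLW} found a second degeneracy, with a detector-dependent shift of the orientation angle, and studied how higher modes, precession and eccentricity break both. In examples at inclination $\iota=\pi/3$, the orientation shift lost less than $1\%$ of the signal-to-noise ratio (SNR) in one detector for unequal masses. It lost less than $5\%$ for precession $\chi_p\le0.5$ and eccentricity $e\le0.4$. A coalescence phase shift lost up to $10\%$. In a second detector, at mass ratio $0.1$, the orientation shift lost up to about $7\%$ for $\iota\le\pi/3$ and $30\%$ for $\iota\le0.4\pi$. They left open whether more extreme sources, or $\chi^2$ vetoes, could cause images to be missed.

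Later work turned to identification. Wang {\it et al.} \cite{Wang} maximized overlaps numerically and estimated Bayes factors from them. Injection studies followed \cite{Janquart,Vijaykumar,Taylor}. They favor inclined sources, and Ref.~\cite{Taylor} found that the orientation angle must be well constrained. These results apply to the particular signals and tests that were simulated.

Here we derive limits that hold for whole classes of sources, for every network, and for every test. We use the decomposition into circular polarizations. Its role in parameter estimation, including the $\tan^4(\iota/2)$ suppression of the weaker polarization, is well known \cite{Whelan,Usman,Fairhurst}, and it has been used to compare lensed pairs \cite{EHL}. Our contributions are the exact match (\ref{Mpsi}), the degeneracy criterion (\ref{mod4}), the loss bounds (\ref{Fstar}), (\ref{prec}) and (\ref{ecc}), and the identification limit (\ref{floor}) with its exact asymptotics (\ref{law}).

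Section \ref{sec:hel} solves the orientation problem, and Section \ref{sec:shift} treats joint shifts of several angles. Section \ref{sec:bin} applies the results to circular, precessing and eccentric binaries. Section \ref{sec:search} deals with searches and Section \ref{sec:id} with identification. Section \ref{sec:disc} discusses the scope of the results. Three longer derivations are in the appendices.

\section{Strong lensing and helicity}\label{sec:hel}

We use the Fourier kernel $e^{-2\pi ift}$ and keep only $f>0$. Let $h=(h_I)$ collect the unlensed strains in the detectors $I$, whose responses are linear and constant during the signal. After the magnification and delay are absorbed, images of types I, II and III are $h$, $ih$ and $-h$ \cite{Dai,EHHLW}. With noise spectra $S_I$, define
\begin{equation}
\langle a,b\rangle=4\sum_I\int_0^\infty\frac{a_Ib_I^*}{S_I}\,df,\qquad (a|b)={\rm Re}\langle a,b\rangle .
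\end{equation}
The optimal SNR is $\rho=\|h\|$. A template $b$ recovers from the type II image a fraction $M=(ih|b)/(\|h\|\|b\|)$ of it, which we call the match.

Write $h=R+L$, where $R$ and $L$ are the network responses to the helicity states $\tilde h_{R,L}=(\tilde h_+\pm i\tilde h_\times)/\sqrt2$. For a long-wavelength detector with complex antenna pattern $F=F_++iF_\times$,
\begin{equation}\label{resp}
R=F^*\tilde h_R/\sqrt2,\qquad L=F\,\tilde h_L/\sqrt2 ,
\end{equation}
up to a common arrival-time factor. We use Eq.~(\ref{resp}) whenever we specialize to particular modes.

Rotating the source about the line of sight shifts the orientation angle $\psi$, whose sign we take opposite to that of Ref.~\cite{EHHLW}. The signal becomes
\begin{equation}\label{rot}
e^{2i\Delta\psi}R+e^{-2i\Delta\psi}L=h\cos2\Delta\psi+h'\sin2\Delta\psi,
\end{equation}
where $h'=i(R-L)$. The type II image is $i(R+L)$. It therefore differs from the unlensed signal $h'$ only in the relative sign of the two helicities.

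Let $\rho_R=\|R\|$ and $\rho_L=\|L\|$, and define the degree of circular polarization and the overlap of the helicities,
\begin{equation}
V=\frac{\rho_R^2-\rho_L^2}{\rho_R^2+\rho_L^2},\qquad \gamma=\frac{|\langle R,L\rangle|}{\rho_R\rho_L}.
\end{equation}
The templates (\ref{rot}), with free amplitude, fill the real plane spanned by $h$ and $h'$. Direct calculation gives
\begin{align}
(ih|h)&=0,\qquad (ih|h')=\rho_R^2-\rho_L^2,\nonumber\\
(h|h')&=-2\,{\rm Im}\langle R,L\rangle,\\
\|h\|^2\|h'\|^2-(h|h')^2&=(\rho_R^2+\rho_L^2)^2-4|\langle R,L\rangle|^2.\nonumber
\end{align}
Projecting $ih$ on this plane, we find for $V\ne0$ that \emph{the best match over the orientation angle, for any source and any network, is}
\begin{equation}\label{Mpsi}
M_\psi=\frac{|V|}{\sqrt{1-\gamma^2(1-V^2)}}\ \ge\ |V| .
\end{equation}
It is attained at $\cot2\Delta\psi=2\,{\rm Im}\langle R,L\rangle/\rho^2$, with $\sin2\Delta\psi$ of the sign of $V$.

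Thus $M_\psi=1$ precisely when $R$ and $L$ are linearly dependent over the complex numbers. The two exact cases of Ref.~\cite{EHHLW}, face-on binaries and $\ell=m$ modes in one detector, are instances of this condition.

For one detector, Eq.~(\ref{resp}) shows that $V$ and $\gamma$ do not depend on $F$. The single-detector orientation losses of Ref.~\cite{EHHLW}, computed at one sky position and one $\psi$, therefore bound the optimal loss at all sky positions and all $\psi$.

\section{Lensing shifts and degeneracies}\label{sec:shift}

A source has other periodic parameters, such as the coalescence phase $\varphi_c$ and the precession or radial phases. Collect any of them in $\theta=(\varphi_c,2\psi,\dots)$, each of period $2\pi$, and expand
\begin{equation}
h(\theta)=\sum_k h_k\,e^{ik\cdot\theta},\qquad k=(m,s,\dots).
\end{equation}
Here $s=+1$ for $R$ and $s=-1$ for $L$. This Fourier series involves no approximation.

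An overline will denote the uniform average over $\theta$. Set $\bar\rho^2\equiv\overline{\rho^2}=\sum_k\|h_k\|^2$ and $p_k=\|h_k\|^2/\bar\rho^2$. For a fixed shift $\Delta$ and a real amplitude $A$, Parseval's identity gives
\begin{align}
\overline{\|ih(\theta)-Ah(\theta+\Delta)\|^2}&=\bar\rho^2\,(1-2A\mathcal S+A^2),\label{pars}\\
\mathcal S(\Delta)&=\sum_kp_k\sin(k\cdot\Delta).
\end{align}
Let $\F=\max_\Delta\mathcal S$. For each $\theta$, the minimum over $A$ of the squared norm in Eq.~(\ref{pars}) is $\rho^2(1-M^2)$. Taking $A=\F$ at the best shift therefore yields
\begin{equation}\label{rms}
\overline{\rho^2M^2}\ \ge\ \F^2\bar\rho^2 .
\end{equation}
One shift, common to all detectors, recovers at least a fraction $\F$ of the rms SNR. This holds even if the harmonics overlap, as they do for short signals. If they are mutually orthogonal, $\F$ is the best match over shifts for every $\theta$.

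We can now classify the exact degeneracies. We have $\F=1$ precisely when $e^{ik\cdot\Delta}=i$ for all labels with $p_k>0$. \emph{Such a shift exists if and only if, for all integers $n_k$ attached to finitely many of these labels,}
\begin{equation}\label{mod4}
\sum_kn_k\,k=0\quad\Longrightarrow\quad\sum_kn_k\equiv0\pmod 4 .
\end{equation}
Necessity follows by multiplying the equations $e^{in_kk\cdot\Delta}=i^{n_k}$. Conversely, under condition (\ref{mod4}) the assignment $k\mapsto i$ defines a character of the lattice generated by the labels. A character of a subgroup of $\mathbb Z^d$ extends to $\mathbb Z^d$, and so has the form $e^{ik\cdot\Delta}$.

If all labels share one helicity, or share one $m\ne0$, every relation has $\sum n_k=0$. Neither higher harmonics of one helicity nor sidebands of the $m=2$ harmonic can then break the degeneracy. In contrast,
\begin{equation}
5\,(2,1)+(2,-1)-4\,(3,1)=0
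\end{equation}
has $\sum n_k=2$. Both helicities and a second harmonic are needed, and these three components suffice.

When only $\varphi_c$ and $\psi$ are shifted, let $p_m=p_{m,+}+p_{m,-}$ and $p_mV_m=p_{m,+}-p_{m,-}$. Then
\begin{align}
\mathcal S={}&\cos2\Delta\psi\sum_mp_m\sin m\Delta\varphi_c\nonumber\\
&+\sin2\Delta\psi\sum_mp_mV_m\cos m\Delta\varphi_c,\label{S2}
\end{align}
and maximizing over $\Delta\psi$ gives
\begin{equation}\label{quad}
\F^2=\max_x\Big[\Big(\sum_mp_m\sin mx\Big)^2+\Big(\sum_mp_mV_m\cos mx\Big)^2\Big].
\end{equation}
The two degeneracies of Ref.~\cite{EHHLW} thus add in quadrature. Setting $x=0$ shows that $\F\ge|\bar V|$, where $\bar V\equiv\sum_mp_mV_m$.

\section{Template matching of lensed binaries}\label{sec:bin}

\subsection{Nearly circular binaries}

As in Ref.~\cite{EHHLW}, we take each mode of a non-precessing circular binary to contain one sign of frequency. By symmetry we may assume $\iota\le\pi/2$, and we write $\tau=\tan^2(\iota/2)$. Keeping the $\ell=m$ modes and the 21 mode, the spin-weighted harmonics give
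\begin{equation}\label{modes}
\tilde h_R\propto g+2\tau^{1/2}g_1,\qquad \tilde h_L\propto\tau^2g+2\tau^{3/2}g_1 .
\end{equation}
Here $g$ is the 22 multipole plus the other $\ell=m$ multipoles with their angular factors, and $g_1$ is the 21 multipole. We denote by $\epsilon$ the ratio of the noise-weighted norms of the 21 and 22 multipoles.

Consider first one detector, with orthogonal harmonics. Equation (\ref{Mpsi}) gives
\begin{align}
M_\psi^{-2}-1&=\frac{4\,(\rho_R^2\rho_L^2-|\langle R,L\rangle|^2)}{(\rho_R^2-\rho_L^2)^2}\nonumber\\
&\le\frac{16\,\tau^3(1-\tau)^2}{(1-\tau^4)^2}\,\epsilon^2=\frac{\epsilon^2\sin^6\iota}{(1+\cos^2\iota)^2}.
\end{align}
The loss is at most $\epsilon^2/2$ at every $\iota<\pi/2$, however strong the $\ell=m$ modes are.

Now consider any network, and the modes 22, 33 and 44 with arbitrary amplitudes. They share
\begin{equation}
V_m=V=\frac{1-\tau^4}{1+\tau^4}.
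\end{equation}
Appendix \ref{app:worst} shows that \emph{the minimum of $\F$ over all mode amplitudes is}
\begin{equation}\label{Fstar}
\F_*(V)=\begin{cases}V,&V^2\ge8/9,\\[3pt] \sqrt{\dfrac{8u^2}{3(4u-1)}},&V^2\le8/9,\end{cases}
\end{equation}
where $u\in[3/4,1]$ solves
\begin{equation}\label{cubic}
8u^2(4u-3)=\frac{V^2}{1-V^2}.
\end{equation}
The shift that guarantees $\F_*$ depends on the inclination alone.

The loss $1-\F_*$ increases with $\iota$. It equals $1/41<2.5\%$ at $\iota=\pi/3$, is below $10\%$ at $\iota=0.4\pi$, and equals $1-\sqrt3/2<13.4\%$ edge on. The first two values compare with the $7\%$ and $30\%$ of Ref.~\cite{EHHLW}, and they hold for every mass ratio and noise curve. The waveforms of that work also contain the 21, 32 and 43 modes. The 21 mode multiplies our guarantee by at least $1-p_1$ (Appendix \ref{app:worst}). The other two are covered by Eq.~(\ref{quad}) and by Eq.~(\ref{prec}) below.

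For $\ell=m$ modes the average over $\theta$ can be dropped if the harmonics are orthogonal and the noise spectra are proportional. The signal then factorizes into $g$ times a network vector that depends on $\psi$. By Section \ref{sec:hel}, these vectors span a real plane with an orthonormal basis $e_0,e_1$, where $e_0$ is the true direction and $\langle e_1,e_0\rangle=iM_\psi$. The template along $e_0\cos b+e_1\sin b$ has the match (\ref{S2}), with $2\Delta\psi\to b$ and $V_m\to M_\psi$. Every event therefore has a best match of at least $\F_*(M_\psi)\ge\F_*(V)$.

\subsection{Precession}

For a precessing binary we shift the orbital phase while holding the spins fixed in the inertial frame. In waveform models built in the co-precessing frame \cite{Hannam,Khan}, including the one used in Ref.~\cite{EHHLW}, this leaves the precession angles unchanged. Our label $m$ is then the co-precessing azimuthal number. With $\Delta\psi=0$,
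\begin{equation}\label{sine}
\F\ge\max_x\sum_mp_m\sin mx ,
\end{equation}
and the precession enters only through the weights $p_m$.

If only $m=2$ is present then $\F=1$, as observed numerically in Ref.~\cite{EHHLW}. For any mixture of $m=2$ and $3$, the choice $x=\pi/5$ gives $\F\ge\sin(2\pi/5)>0.95$. For $1\le m\le5$ and all $\ell$, the choice $x=\pi/6$ gives
\begin{equation}\label{prec}
\F\ge\frac{\sqrt3}{2}-\frac{\sqrt3-1}{2}\,(p_1+p_5).
\end{equation}
These bounds hold for all spins, inclinations and networks.

Even an arbitrary distribution of power over $1\le m<N$ has a controlled loss:
\begin{equation}\label{szego}
\F\ge\frac1{C_N},\qquad C_N=\frac2N\sum_{\substack{0<j<N\\ j\ \rm odd}}\cot\frac{j\pi}{2N}\sim\frac2\pi\ln N .
\end{equation}
This is Szeg\H{o}'s constant for conjugate trigonometric polynomials \cite{Szego}. Appendix \ref{app:worst} derives Eq.~(\ref{szego}) and shows that nonnegative weights attain it.

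\subsection{Eccentricity}

For an eccentric binary we let $\varphi_c$ rotate the whole orbit, including its pericenter, as in Ref.~\cite{Dai}. We work at quadrupole order, in units where the semi-major axis and orbital frequency are one. Let $z$ be the complex separation, $r=|z|$ and $j=\sqrt{1-e^2}$, and expand
\begin{equation}
z^2=\sum_na_ne^{int},\qquad r^2=\sum_nb_ne^{int}.
\end{equation}
The polarizations are proportional to the second time derivatives of
\begin{align}
+:&\quad\tfrac12(1+\cos^2\iota)\,{\rm Re}(z^2e^{2i\varphi_c})+\tfrac12r^2\sin^2\iota,\nonumber\\
\times:&\quad\cos\iota\;{\rm Im}(z^2e^{2i\varphi_c}).
\end{align}
The labels $m=2,-2,0$ all occur at positive frequencies. Let $W_n$ be the network weight $\sum_I|F_I|^2/S_I$ at the $n$th harmonic, and define
\begin{equation}
A_\pm=\sum_{n\ge1}W_nn^4a_{\pm n}^2,\qquad A_0=\sum_{n\ge1}W_nn^4b_n^2 .
\end{equation}
Then $p_2:p_{-2}:p_0=A_+:A_-:4\sigma A_0$, where
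\begin{equation}
\sigma=\frac{\sin^4\iota}{1+6\cos^2\iota+\cos^4\iota}\le1 .
\end{equation}

The shift $\Delta\varphi_c=\pi/4$ gives $\mathcal S=p_2-p_{-2}$. Appendix \ref{app:kepler} proves that $0\le a_{-n}/b_n\le e^2$ for every $n\ge1$, so $A_-\le e^4A_0$. Hence \emph{for every $e<1$ and every network}
\begin{equation}\label{ecc}
\F\ge\frac{1-e^4\beta}{1+2\sigma\beta},\qquad\beta=\frac{2A_0}{A_++A_-}.
\end{equation}
For any noise curve, $\beta$ follows from the Bessel coefficients (\ref{bessel}).

For white noise $\beta$ is elementary. The equation of motion gives $d^2r^2/dt^2=2(1/r-1)$ and
\begin{equation}
\left|\frac{d^2z^2}{dt^2}\right|^2=4\left(\frac1r-1\right)^2+\frac{16j^2}{r^3}.
\end{equation}
The orbital averages of $r^{-1}$, $r^{-2}$ and $r^{-3}$ are $1$, $j^{-1}$ and $j^{-3}$. Parseval's identity then gives
\begin{equation}
\beta=\frac{1-j}{5-j}<\frac15 .
\end{equation}
This increases with $e$, so for an adiabatic inspiral the initial eccentricity may be used in Eq.~(\ref{ecc}).

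For white noise and $\iota\le\pi/3$, the loss is below $1\%$ at $e=0.4$, below $7.5\%$ at $e=0.8$, and below $27\%$ for every bound orbit. At arbitrary inclination it is below $43\%$. The $10\%$ found at $e=0.4$ in Ref.~\cite{EHHLW} refers to colored noise and to a phase shift that leaves the pericenter fixed.

\section{Searches for lensed images}\label{sec:search}

The losses above concern templates whose phase is tied to a physical source. Standard searches leave an overall phase free, and it is familiar that this absorbs a constant phase in the SNR. We now show that the whole output of such a search is unaffected.

Stationary Gaussian noise $n$ has the same distribution as $in$, the noise with every positive frequency multiplied by $i$. Since $n+ih=i(-in+h)$, data containing a type II image are distributed as $i$ times data containing the type I image. The same is then true jointly for all complex filter outputs
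\begin{equation}
z_{I,T}(t)=4\int_0^\infty\frac{d_I\,T^*}{S_I}\,e^{2\pi ift}\,df ,
\end{equation}
where $d$ is the data and $T$ is any template or any sub-band of a template.

It follows that \emph{any statistic invariant under a common phase rotation of the $z_{I,T}$ has exactly the same distribution for type I and type II images.} This class contains $|z|$, the power $\chi^2$ \cite{Allen}, the autocorrelation test \cite{Messick}, and the differences in time, phase and amplitude between detectors. It also contains any ranking built from these.

For such searches, this answers the question left open in Ref.~\cite{EHHLW}. An extreme source may be missed because the bank does not describe it, but its type II image is missed no more often than its type I image. Reference \cite{Wang} reported an excess of missed type II injections in real data, and regarded it as inconclusive. No systematic excess is possible under our assumptions. The argument does not cover time-domain gating, statistics that fix the absolute phase, or overlapping images, which do fail consistency tests \cite{Wadekar}.

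\section{Single image identification}\label{sec:id}

Suppose that an event is of type I or II with equal probability. To isolate the information in the phase, we give both types the same distribution of source parameters and apparent distances. The angles $\theta$ are uniform, the other parameters have an arbitrary distribution, and $\E$ denotes the average over them. The noise is Gaussian, and $Q$ is the upper tail of the standard normal distribution.

We use the two-point method of statistics \cite{Tsybakov}. Pair the type II signal $ih(\theta)$ with the type I signal $h(\theta+\Delta)$, where $\Delta$ maximizes $\mathcal S$ for that source. Since $\theta+\Delta$ is also uniform, the error probability of any test is the average of its error probabilities on these pairs. Two known signals at distance $D$ cannot be separated with error below $Q(D/2)$, and $Q(D/2)$ is convex in $D^2$. By Eq.~(\ref{pars}), $\overline{D^2}=2\bar\rho^2(1-\F)$. Jensen's inequality now shows that \emph{every test of the image type has error probability}
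\begin{equation}\label{floor}
P_{\rm err}\ \ge\ \E\,Q\!\left(\bar\rho\sqrt{\tfrac12(1-\F)}\right)\ \ge\ \E\,Q(\rho_{\min}).
\end{equation}
Here $\rho_{\min}=\bar\rho\,[(1-|\bar V|)/2]^{1/2}$ is the rms SNR of the weaker helicity.

The same pairing bounds the Bayes factor $\mathcal B$ of type II against type I. Its mean logarithm over type II events is a relative entropy, which is jointly convex and equals $D^2/2$ for each pair. Therefore
\begin{equation}\label{bayes}
\langle\ln\mathcal B\rangle_{\rm II}\le\E\,[\bar\rho^2(1-\F)]\le2\,\E\,\rho_{\min}^2 .
\end{equation}
Reference \cite{Wang} obtained the high-SNR estimate $\ln\mathcal B\approx\rho^2\times{\rm mismatch}$. Equation (\ref{bayes}) is a corresponding inequality valid at every SNR.

For the modes of Eq.~(\ref{modes}),
\begin{equation}\label{rmin}
\rho_{\min}^2\le\bar\rho^2(\tau^4+4\epsilon^2\tau^3)\le\bar\rho^2(\tau+\epsilon^2)^4 .
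\end{equation}
Strong 33 and 44 modes do not raise this limit. At $\iota=\pi/6$, $\bar\rho=100$ and $\epsilon\le0.1$, we find $\langle\ln\mathcal B\rangle_{\rm II}\le0.83$ in any network. Reference \cite{Vijaykumar} extrapolated that $\ln\mathcal B>2$ would be reached near this inclination for SNRs $\gtrsim100$. For these modes, reaching it on average requires $\bar\rho>150$.

We next take a population with SNR $\bar\rho$ and the standard inclination distribution of detected events, $0.07608\,(1+6\cos^2\iota+\cos^4\iota)^{3/2}\sin\iota$ \cite{Schutz}. In terms of $\tau\in[0,1]$ the density is $K(1+\tau^4)^{3/2}(1+\tau)^{-8}$, with $K=6.885$.

Replace it by $K(1+\tau)^{-8}$ on $[0,\infty)$. The new density is smaller on $[0,1]$ and has total mass $K/7<1$, so it lowers the integral of any positive decreasing function. If $\epsilon$ bounds the 21 content of the population, Eqs.~(\ref{floor}) and (\ref{rmin}) and the substitution $\tau+\epsilon^2\to\tau$ give
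\begin{equation}
P_{\rm err}\ge K\int_0^\infty\frac{Q(\bar\rho\tau^2)}{(1+\tau)^8}\,d\tau-\frac{K\epsilon^2}{2}.
\end{equation}
We have $\int_0^\infty Q(x^2)dx=2^{-3/4}\Gamma(3/4)/\sqrt\pi$ and $\int_0^\infty xQ(x^2)dx=1/\sqrt{8\pi}$. Applying Jensen's inequality to $(1+\tau)^{-8}$ with weight $Q(\bar\rho\tau^2)$, we obtain
\begin{equation}\label{number}
P_{\rm err}\ge\frac{2.83\,\bar\rho^{-1/2}}{(1+0.49\,\bar\rho^{-1/2})^{8}}-3.5\,\epsilon^2 .
\end{equation}
For $\epsilon=0$ this exceeds $19\%$ at $\bar\rho=100$ and $7.9\%$ at $\bar\rho=1000$. A 21 mode with $\epsilon=0.1$ lowers each value by $3.5$ percentage points. Guessing would give $50\%$.

The slow decay reflects the true optimal error. Consider post-Newtonian inspirals of non-spinning, unequal masses. Let the masses, arrival time, distance and orientation be unknown, the sky position known, and the network sensitive to both polarizations. Multiply all amplitudes by $\Lambda$. Appendix \ref{app:loud} proves that \emph{as $\Lambda\to\infty$ the error of the best test is}
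\begin{equation}\label{law}
P_{\rm err}\sim C\,\Lambda^{-2/\nu},\qquad0<C<\infty,
\end{equation}
where $\nu=3$ if the $m=1$ harmonic is included and $\nu=4$ if it is omitted. The constant is given in Eq.~(\ref{const}). For a network equally sensitive to both polarizations, the ratio of $P_{\rm err}$ to $\E\,Q(\rho_{\min})$ tends to one, so Eq.~(\ref{floor}) is asymptotically sharp.

\section{Discussion}\label{sec:disc}

A type II image is a rotated copy of the source with the sign of its weaker helicity reversed. From this fact and a Fourier expansion in the source angles, we have extended the conclusions of Ref.~\cite{EHHLW} in three directions:
\begin{enumerate}
\item The template losses have analytic bounds for all networks, inclinations, mass ratios, spins and bound eccentricities, within the stated waveform descriptions.
\item Searches with a free overall phase have no loss specific to type II images.
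\item The image type cannot be reliably measured unless the weaker helicity is detectable, and the resulting error falls only as a small power of the SNR.
\end{enumerate}

The bounds (\ref{Fstar}) and (\ref{szego}) are sharp for shifts of $\varphi_c$ and $\psi$ with arbitrary mode weights. Real binaries need not realize the worst weights, and varying other parameters can only improve the match.

The limit (\ref{floor}) holds for any waveform, but the numbers in Eq.~(\ref{number}) assume the modes of Eq.~(\ref{modes}). Other modes, precession, eccentricity and memory \cite{Memory} can help identification by adding power to the weaker helicity. The limit also applies to several images, treated as one network, when the hypotheses differ by a common Morse phase, as the pairs (I, II) and (II, III) do.

In practice, $\rho_{\min}$ can be computed from existing posterior samples. It offers a way to select the events for which a type II analysis can be informative.

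\appendix

\section{Worst-case harmonic content}\label{app:worst}

We first prove Eq.~(\ref{Fstar}). For $V=0$ the lower bound is Eq.~(\ref{prec}). For $V>0$, take $\Delta\varphi_c=x\in[0,\pi/6]$ and choose $\Delta\psi$ so that
\begin{equation}
(\cos2\Delta\psi,\ V\sin2\Delta\psi)=\kappa\,(\sin3x,\ \cos3x),
\end{equation}
with $\kappa>0$. This fixes $\kappa^{-2}=1+(V^{-2}-1)\cos^23x$. Equation (\ref{S2}) becomes
\begin{equation}
\mathcal S=\kappa\sum_{m=2}^4p_m\cos(m-3)x\ge\kappa\cos x .
\end{equation}
With $u=\cos^2x$, this reads
\begin{equation}
\F^{-2}\le u^{-1}+(V^{-2}-1)(4u-3)^2 .
\end{equation}
Taking $u=1$, or the root of Eq.~(\ref{cubic}), gives $\F\ge\F_*$. A 21 mode has $V_1=(1-\tau^2)/(1+\tau^2)\ge0$, so it adds a nonnegative term to $\mathcal S$ at this shift. In its presence, $\F\ge(1-p_1)\F_*$.

For equality, take $p_2=2/3$ and $p_4=1/3$. The bracket in Eq.~(\ref{quad}) becomes
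\begin{equation}
G(u)=\tfrac19\left[1+8u-(1-V^2)w^2\right],
\end{equation}
with $w=8u^2-4u-1$ and $u\in[0,1]$. Let $u_*$ be the value chosen above, at which $w_*>0$. Since $w^2\ge2w_*w-w_*^2$, the function $G$ lies below a concave quadratic tangent to it at $u_*$.

If $V^2\ge8/9$, then $G'(1)\ge0$ and the maximum is $G(1)=V^2$. Otherwise Eq.~(\ref{cubic}) is equivalent to $(1-V^2)w_*(4u_*-1)=1$, which says that $G'(u_*)=0$. The maximum is then $G(u_*)=8u_*^2/[3(4u_*-1)]$. This proves Eq.~(\ref{Fstar}).

For Eq.~(\ref{szego}), let $x_j=j\pi/N$, where $j$ runs over the odd integers in $(0,N)$. The discrete sine expansion of a constant is
\begin{equation}\label{dst}
1=\frac2N\sum_j\cot\frac{x_j}{2}\,\sin mx_j,\qquad1\le m<N .
\end{equation}
Averaging with the weights $p_m$ and using Eq.~(\ref{sine}) gives $1\le C_N\F$.

To attain this bound, let $\Phi(x)=\sin^2(Nx/2)/[N\sin(x/2)]^2$ be the Fej\'er kernel, whose translates by multiples of $2\pi/N$ sum to one. The sine polynomial
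\begin{equation}
P(x)=\sum_j\,[\Phi(x-x_j)-\Phi(x+x_j)]
\end{equation}
has $|P|\le1$ and $P(x_j)=1$. Its coefficients are
\begin{equation}
\frac4N\Big(1-\frac mN\Big)\frac{\sin^2(\lfloor N/2\rfloor m\pi/N)}{\sin(m\pi/N)}\ge0,
\end{equation}
and by Eq.~(\ref{dst}) they sum to $C_N$. Dividing by $C_N$ gives weights with $\F=1/C_N$ when all $V_m$ vanish.

\section{Harmonics of a Kepler orbit}\label{app:kepler}

In terms of the eccentric anomaly $E$, we have $z=\cos E-e+ij\sin E$. The $n$th Fourier coefficient of $e^{ikE}$ is $(k/n)J_{n-k}(ne)$. The Bessel recurrences then give the classical coefficients \cite{Peters} in the form
\begin{align}
n^2b_n&=-2J,\label{bessel}\\
n^2a_{\pm n}&=\frac2{e^2}\left[2j(nj\mp1)\,eJ'-(1+j^2\mp2nj^3)J\right],\nonumber
\end{align}
where $J=J_n(ne)>0$ and $J'=J_n'(ne)$. Define
\begin{equation}
\delta=\frac{eJ'}{J}-j,\qquad\delta_+=\frac{e^2}{2j(nj+1)},\qquad\delta_-=j^2\delta_+ .
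\end{equation}
Then $a_{-n}/b_n=1-\delta/\delta_+$, so it suffices to prove $\delta_-\le\delta\le\delta_+$.

Bessel's equation is equivalent to $\mathcal R[\delta]=0$, where
\begin{equation}
\mathcal R[y]=e\frac{dy}{de}-\frac{e^2}{j}+ny(2j+y).
\end{equation}
Substituting $\delta_\pm$ gives
\begin{align}
\frac{\mathcal R[\delta_+]}{\delta_+}&=\frac{e^2}{j^2}+\frac{ne^2}{j(nj+1)}+n\delta_+>0,\\
\frac{\mathcal R[\delta_-]}{\delta_-}&=n\delta_--\frac{2e^2}{j^2}-\frac{2ne^2}{j}-\frac{e^2}{j^2(nj+1)}<0,\nonumber
\end{align}
where the last step uses $n\delta_-<e^2/2$. The differences $D_\pm=\delta_\pm-\delta$ vanish as $e\to0$ and obey
\begin{equation}
e\frac{dD_\pm}{de}+n(2j+\delta+\delta_\pm)D_\pm=\mathcal R[\delta_\pm].
\end{equation}
The integrating factor is positive and behaves as $e^{2n}$ near zero. Integrating from zero shows that $D_+>0>D_-$. Hence $0\le a_{-n}/b_n\le1-j^2=e^2$.

\section{Identification of loud signals}\label{app:loud}

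\subsection{Waveform model}

We use stationary-phase waveforms at any fixed post-Newtonian (PN) order \cite{Blanchet,VDB}, with at least 1PN phasing. They contain finitely many harmonics $m\ge1$, including $m=2$ and $3$. Each helicity has the form
\begin{align}
\tilde h_s&=\sum_mP_{ms}(f)\,e^{i\Psi_m(f)},\quad\Psi_m(f)=\tfrac m2\Psi_2(2f/m),\nonumber\\
\Psi_2&=-2\pi ft_c+\kappa_0f^{-5/3}+\kappa_2f^{-1}+\dots
\end{align}
The coefficients $\kappa_0$ and $\kappa_2$ are regular coordinates for the two unequal masses. All the $P_{ms}$ and $\Psi_m$ are polynomials in $f^{\pm1/6}$ and $\ln f$.

As $f\to0$, we have $P_{ms}=O(f^{-5/6})$ for $m\ne2$, while $P_{2s}\simeq x_{2s}f^{-7/6}$ and $P_{3s}\simeq x_{3s}f^{-5/6}$, with
\begin{align}
x_{2s}&=A\,(1+s\cos\iota)^2e^{2i(\varphi_c+s\psi)},\nonumber\\
x_{3s}&=\lambda\sin\iota\;e^{i\varphi_c}\,x_{2s}.\label{lead}
\end{align}
Here $A>0$, and $\lambda\ne0$ depends only on the masses. These four numbers determine $A$ and the orientation (with $\psi$ modulo $\pi$), and the inverse map is smooth.

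The parameters $\xi=(\kappa_0,\kappa_2,t_c,A)$ lie in a compact box. The prior is continuous, vanishes near the boundary of the box, and is uniform in $\varphi_c$ and $\psi$. Its density in $\cos\iota$ is positive at both poles. The vectors $(F_I)$ and $(F_I^*)$ are linearly independent, so the network determines both helicities on a common frequency band. We write $\vartheta$ for the full set of parameters.

\subsection{Geometry of the two families}

Exponentials $e^{i\Psi}$ of the above kind, with nonconstant differences of exponents, are linearly independent over the rational functions of $f^{1/6}$ and $\ln f$. To see this, take a shortest linear relation, which by analyticity holds for all $f>0$. Divide by one term and differentiate. Minimality forces the ratio of any two terms to be constant, so some $e^{i(\Psi-\Psi')}$ is such a rational function. The phase of a rational function converges as $f\to0$ and $f\to\infty$, whereas $\Psi-\Psi'$ diverges in one of these limits. This is a contradiction.

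Suppose that $h(\vartheta)=c\,h(\vartheta')$, with $c=1$ or $i$. The terms of order $f^{-7/6}$ must match, so $\kappa_0$, $\kappa_2$ and $t_c$ agree, and $x_{ms}=c\,x'_{ms}$. For $c=1$ this gives $\vartheta=\vartheta'$. For $c=i$ and $0<\iota<\pi$, the ratio $x_{3s}/x_{2s}$ gives $\varphi_c=\varphi_c'$. But $x_{2+}x_{2-}$ has phase $4\varphi_c$, which contradicts $c^2=-1$. The type I and type II families therefore meet only at the poles $\iota=0,\pi$.

Next suppose that a first-order variation of $\vartheta$ leaves $h$ unchanged. Linear independence gives $\delta P_{ms}=-iP_{ms}\delta\Psi_m$. For a helicity with $x_{2s}\ne0$, the ratio $\delta P_{2s}/P_{2s}$ is bounded as $f\to0$, so $\delta\kappa_0=\delta\kappa_2=0$. Then $\delta P_{ms}=2\pi if\,\delta t_cP_{ms}$, which forces $\delta x_{2s}=\delta x_{3s}=0$. Thus $A$ and the orientation do not vary, and hence $\delta t_c=0$. Each family is therefore smoothly embedded.

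Near $\iota=0$, use the smooth coordinates $\alpha=2(\varphi_c+\psi)$ and $\zeta=\tan(\iota/2)\,e^{i\varphi_c}$. The other pole is treated in the same way. After a shift of $\alpha$ by $\pi/2$, the two families are $H_\pm=R\pm L$, with the same prior density $\pi(\xi,\alpha,\zeta)$.

The spin-weighted harmonics make the $m$th harmonic of $L$ proportional to $e^{-i\alpha}\zeta^{m+2}$. Hence
\begin{equation}
L=e^{-i\alpha}\zeta^\nu L_0(\xi)+O(|\zeta|^{\nu+1}),
\end{equation}
and the first derivatives of $L$ are $O(|\zeta|^{\nu-1})$. For $\nu=4$, Eq.~(\ref{lead}) shows that $L_0\ne0$. For $\nu=3$ the same follows from the leading $m=1$ amplitude, which is proportional to $\sin\iota\,(1+s\cos\iota)(5+s\cos\iota)$ \cite{Blanchet}.

At $\zeta=0$ the two families have a common tangent space, and it contains only right-handed signals. Let $\Pi$ project orthogonally to it. Since the network separates the helicities,
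\begin{equation}
a=\|\Pi\,(e^{i\nu\varphi_c-i\alpha}L_0)\|>0 .
\end{equation}

Let $H_-(T\vartheta)$ be the point of the second family nearest to $H_+(\vartheta)=H_-(\vartheta)+2L$, and let $D$ be their distance. Nearest-point projection is smooth near an embedded manifold. As $\zeta\to0$, the map $T$ therefore tends to the identity together with its first derivatives, and
\begin{equation}\label{dist}
D=2a|\zeta|^\nu\,[1+o(1)].
\end{equation}
By compactness, $D\ge c_0|\zeta|^\nu$ on the support of the prior in the hemisphere $|\zeta|\le1$, for some $c_0>0$.

\subsection{Error probability}

Rescale $\zeta=\Lambda^{-1/\nu}w$. We show that $\Lambda^{2/\nu}P_{\rm err}$ tends to
\begin{equation}\label{const}
C=\sum_{\rm poles}\int d\xi\,d\alpha\,d^2w\;\pi(\xi,\alpha,0)\,Q(a|w|^\nu).
\end{equation}

For the lower bound, pair $\vartheta$ with $T\vartheta$ in a neighborhood of the poles where $T$ is a diffeomorphism. Every test obeys
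\begin{equation}
P_{\rm err}\ge\int d\vartheta\,\min\{\pi(\vartheta),\pi(T\vartheta)|\det T'|\}\,Q(\Lambda D/2).
\end{equation}
Equation (\ref{dist}) and Fatou's lemma give $\liminf\Lambda^{2/\nu}P_{\rm err}\ge C$.

For the upper bound, first project the data on a subspace of large finite dimension. By compactness, this changes $H_\pm$, their derivatives and $L/|\zeta|^\nu$ uniformly little. The geometric properties above persist, with $a$ changed arbitrarily little. Now choose the family that is nearer to the data.

At fixed $w$, the two scaled families converge near the true signal to parallel planes at distance $2a|w|^\nu$. The conditional error therefore tends to $Q(a|w|^\nu)$. An error requires the norm of the projected noise to be at least $\Lambda D/2\ge c_0|w|^\nu/2$, and the probability of this is integrable over $w$. Dominated convergence applies, and the same argument works with the families exchanged. Enlarging the subspace gives $\limsup\Lambda^{2/\nu}P_{\rm err}\le C$. This proves Eq.~(\ref{law}).

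The same rescaling shows that $\Lambda^{2/\nu}\E\,Q(\rho_{\min})$ tends to Eq.~(\ref{const}) with $a$ replaced by $\|L_0\|$. Equal sensitivity to both polarizations means that $\sum_IF_I^2/S_I(f)=0$ at every frequency. Right- and left-handed signals are then orthogonal, so $a=\|L_0\|$ and the two limits agree.

\end{document}
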